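\documentclass[a4paper,prb,nofootinbib,nobibnotes]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Complex Hadamard matrices without vanishing minors for $N=2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, a $(p-1)$-parameter family of complex Hadamard
matrices of order $2p$ is exhibited in which almost every member has all of
its minors different from zero. Mutually unbiased bases that are completely
incompatible in the sense of De Bi\`evre therefore exist in infinitely many
composite dimensions, the smallest being six.
\end{abstract}

\maketitle

\section{Introduction}

Complex Hadamard matrices describe pairs of mutually unbiased bases (MUBs;
for background, see Refs.~\onlinecite{guide} and \onlinecite{review}), and
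their minors have lately become relevant to the study of the Kirkwood--Dirac
quasiprobability. In that setting De Bi\`evre\cite{DB1,DB2} introduced the
notion of completely incompatible bases. Two orthonormal bases of
$\mathbb{C}^N$ have this property precisely when every nonzero vector has
altogether at least $N+1$ nonzero components in them, or equivalently when no
minor of their transition matrix vanishes. He observed that all MUBs are
completely incompatible for $N=2,3,5$, and that none are for $N=4$. He also
showed that completely incompatible bases come arbitrarily close to being
unbiased in every dimension, and left open in which dimensions the two
properties can hold exactly.\cite{DB2}

For prime $N$ the Fourier matrix provides an example, by a theorem of
Chebotar\"ev\cite{SL,Frenkel} that also underlies the uncertainty principle
of Tao.\cite{Tao} For composite $N$ the Fourier matrix has vanishing minors.
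Existing extensions of Chebotar\"ev's theorem treat restricted classes of
minors,\cite{Loukaki} or matrices such as the discrete sine and cosine
transforms, whose elements do not have constant modulus.\cite{GKK} No
existence proof seems to have been given for any composite order.

Here the question is answered, affirmatively, for every $N=2p$ with $p$ an
odd prime. The matrices are built from two circulant blocks. This array is
classical for real Hadamard matrices, and for $p=3$ it is the one from which
Sz\"oll\H{o}si\cite{Sz} obtained the family $X_6^{(2)}$. For general $p$ the
unitarity constraint is solved only implicitly, so the minors cannot be
evaluated directly. They are instead reduced, together with the constraint,
modulo a prime above $p$. For a single Fourier matrix such a reduction is the
standard route to Chebotar\"ev's theorem.\cite{SL,Frenkel,Tao} What makes it
work for a whole family is that the reduced constraint has an explicit curve
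of solutions, along which every minor becomes a determinant of Gaussian
moments.

\section{Complex Hadamard matrices and their minors}

A complex Hadamard matrix of order $N$ is a matrix $H$ with unimodular
elements and $HH^{\dagger}=N\cdot1$. Permuting its rows or columns, or
multiplying them by phases, gives an equivalent matrix, and does not affect
the existence of a vanishing minor.

Product constructions are of no help in the present problem. A matrix of
Di\c{t}\u{a} type,\cite{Dita} and in particular a tensor product, has
elements $H_{(i,k),(j,l)}=M_{ij}L^{(j)}_{kl}$. Its $2\times2$ minor with rows
$(i,k),(i',k)$ and columns $(j,l),(j,l')$ is zero.

For a nowhere vanishing function $a$ on $\Zp$, let $C(a)$ be the circulant
matrix with elements $a(i-j)$, and put
\begin{equation}
a^{\sharp}(x)=\frac{1}{a(-x)},\qquad
R_a(s)=\sum_{x}\frac{a(x+s)}{a(x)} .
\end{equation}
Then $C(a)C(a^{\sharp})=C(R_a)$, and $C(a^{\sharp})=C(a)^{\dagger}$ if $a$ is
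unimodular. Throughout, $p$ is an odd prime and $\zeta=\exp(2\pi i/p)$.

\section{A $(p-1)$-parameter family}\label{sec:family}

Take two nowhere vanishing functions with $a(0)=b(0)=1$, and form
\begin{equation}\label{eq:H}
H(a,b)=\begin{pmatrix}C(a)&C(b)\\ C(b^{\sharp})&-C(a^{\sharp})\end{pmatrix}.
\end{equation}
Circulant matrices commute. For unimodular $a$ and $b$, the matrix
(\ref{eq:H}) is therefore Hadamard if and only if
\begin{equation}\label{eq:constraint}
R_a(s)+R_b(s)=0\qquad(s\neq0).
\end{equation}
These $p-1$ equations will also be considered for complex $a$ and $b$ that
are not unimodular.

One solution is $a=b=g$, where $g(x)=\zeta^{x(x-1)/2}$, since
$g(x+s)/g(x)=g(s)\zeta^{xs}$. If $b=ge^{\theta}$ with $\theta(0)=0$, the term
of first order in $R_b(s)$ is
\begin{equation}
g(s)\sum_x\zeta^{xs}\bigl(\theta(x+s)-\theta(x)\bigr)
=g(s)\bigl(\zeta^{-s^2}-1\bigr)\sum_x\zeta^{xs}\theta(x).
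\end{equation}
It vanishes for all $s\neq0$ only if $\theta$ is constant, and hence zero. By
the implicit function theorem, the solutions of (\ref{eq:constraint}) near
$(g,g)$ form the graph $b=\Psi(a)$ of a holomorphic map.

The substitution $(a,b)\to(1/\bar a,1/\bar b)$ fixes $(g,g)$, and it
preserves (\ref{eq:constraint}) because
$R_{1/\bar a}(s)=\overline{R_a(-s)}$. By local uniqueness, $\Psi(a)$ is
unimodular for all unimodular $a$ close to $g$. The matrices
\begin{equation}\label{eq:family}
H_{\phi}=H\bigl(ge^{i\phi},\Psi(ge^{i\phi})\bigr),\qquad\phi(0)=0,
\end{equation}
are thus Hadamard for all $\phi$ in a small ball about the origin of
$\mathbb{R}^{p-1}$.

All $p-1$ parameters are essential. The numbers $a(x+1)a(x-1)/a(x)^2$ are
among the quotients $H_{ij}H_{i'j'}/(H_{ij'}H_{i'j})$, and the set of these
quotients is the same for equivalent matrices. These numbers determine $a$ up
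to $p$ possibilities, so each equivalence class meets the family in finitely
many points.

The matrix $H_0$ has many vanishing minors. The next two sections show that
none of them, and no other minor, vanishes identically in $\phi$.

\section{Reduction modulo $p$}\label{sec:reduction}

Choose a complex number $\varpi$ with $\varpi^2=\zeta-1$. It is a root of the
Eisenstein polynomial $\sum_{j<p}(1+T^2)^j$. Hence
$\mathcal{O}=\mathbb{Z}_{(p)}[\varpi]$ is a discrete valuation ring with
uniformizer $\varpi$ and residue field $\F_p$, in which $p$ is a unit times
$\varpi^{2p-2}$. Here $\mathbb{Z}_{(p)}$ is the ring of rationals with
denominator prime to $p$.

Introduce coordinates $a_1,\dots,a_{p-1}$ through
\begin{equation}
a(x)=1+\sum_{j=1}^{p-1}a_j\varpi^j\binom{x}{j}\qquad(0\le x<p),
\end{equation}
and likewise $b_1,\dots,b_{p-1}$. Let $\Lambda$ be the ring obtained from the
polynomial ring $\mathcal{O}[a_j,b_j]$ by inverting all $a(x)$ and $b(x)$. It
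is a regular domain, its elements are holomorphic functions of $(a,b)$, and
$\Lambda/\varpi\Lambda=\F_p[a_j,b_j]$. Congruences below are modulo $\varpi$,
and $\F$ denotes an algebraic closure of $\F_p$.

\subsubsection*{1. Symbols.}

For $u:\Zp\to\Lambda$ write $\Delta u(x)=u(x+1)-u(x)$ and
$u_j=\varpi^{-j}\Delta^ju(0)$. Call $u$ admissible if $u_j\in\Lambda$ for
$0\le j<p$. The functions $a$ and $b$ are admissible, and the notation agrees
with the coordinates above.

From $(1+\Delta)^p=1$ it follows that, for $j\ge p$,
\begin{equation}
u_j=-\sum_{i=1}^{p-1}\binom{p}{i}\varpi^{i-p}u_{j-p+i}.
\end{equation}
The coefficients are divisible by $\varpi$. For admissible $u$, therefore,
$u_j\in\varpi\Lambda$ when $j\ge p$, and Newton's formula gives
\begin{equation}\label{eq:newton}
\varpi^{-j}\Delta^ju(x)=\sum_{i}\binom{x}{i}\varpi^iu_{i+j}\equiv u_j
\qquad(j\ge0,\ 0\le x<p).
\end{equation}
Define the symbol of an admissible $u$ by
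\begin{equation}
\tilde u(X)=\sum_{j<p}u_j\frac{X^j}{j!}\ \in\ (\Lambda/\varpi\Lambda)[X]/(X^p).
\end{equation}
In characteristic $p$, the operator $d/dX$ is a derivation of this ring. One
has $\tilde u^{(j)}(0)\equiv u_j$ for all $j\ge0$.

If $u$ and $v$ are admissible, then so are
\begin{equation}\label{eq:rules}
\varpi^{-1}\Delta u,\quad uv,\quad u(-x),\quad 1/u,
\qquad\text{with symbols}\qquad
\tilde u',\quad\tilde u\tilde v,\quad\tilde u(-X),\quad1/\tilde u,
\end{equation}
the last one provided that the values of $u$ are units. The first rule is
immediate. The second and third follow from (\ref{eq:newton}) and
\begin{equation}\label{eq:leibniz}
\Delta^n(vu)(0)=\sum_{j=0}^n\binom{n}{j}\Delta^jv(0)\,\Delta^{n-j}u(j),
\qquad
\Delta^n[u(-x)]\big|_{x=0}=(-1)^n\Delta^nu(-n).
\end{equation}
For the fourth, take $v=1/u$ in (\ref{eq:leibniz}). The left side vanishes
for $n\ge1$ and the last term is $\Delta^nv(0)u(n)$, so $v_n\in\Lambda$ by
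induction.

Finally, $\sum_xu(x)=\sum_{j<p}\binom{p}{j+1}\varpi^ju_j$. Since
$(p-1)!\equiv-1$, this gives
\begin{equation}\label{eq:sum}
\varpi^{1-p}\sum_xu(x)\in\Lambda,\qquad
\varpi^{1-p}\sum_xu(x)\equiv-[X^{p-1}]\,\tilde u ,
\end{equation}
where $[X^{p-1}]$ extracts a coefficient.

From now on $U$ and $V$ denote the symbols of $a$ and $b$. The symbol of
$a^{\sharp}$ is $U^{\sharp}(X)=1/U(-X)$. A point of the affine space
$\F^{2p-2}$ with coordinates $a_j,b_j$ is identified with the corresponding
pair $(U,V)$ of elements of $\F[X]/(X^p)$ with constant term $1$.

\subsubsection*{2. The minors.}

Consider a minor of (\ref{eq:H}) that uses $k_1$ of the first $p$ rows, $k_2$
of the last $p$ rows, $l_1$ of the first $p$ columns and $l_2$ of the last
$p$ columns. Thus $0\le k_i,l_i\le p$ and $k_1+k_2=l_1+l_2$.

Let $i$ and $j'$ lie in $\{0,\dots,p-1\}$, with $j'$ representing $-j$.
Applying Newton's formula twice,
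\begin{equation}\label{eq:double}
u(i-j)=\sum_{r,t<p}\varpi^r\binom{i}{r}\;u_{r+t}\;\varpi^t\binom{j'}{t}.
\end{equation}
For a set $I$ of $k$ indices, let $P_I$ be the $k\times p$ matrix with
elements $\varpi^r\binom{i}{r}$, and let $P_I^0$ consist of its first $k$
columns. The determinant
\begin{equation}
\det\left[\binom{i}{r}\right]_{i\in I,\,r<k}
=\prod_{i<i'}(i'-i)\Big/\prod_{r<k}r!
\end{equation}
is a unit of $\mathcal{O}$. The element $(r,t)$ of $(P_I^0)^{-1}P_I$
therefore lies in $\varpi^{t-r}\mathcal{O}$, and
$(P_I^0)^{-1}P_I\equiv(1_k\ \ 0)$.

By (\ref{eq:double}), such a factor $P^0$ can be removed from each of the two
groups of rows and each of the two groups of columns. The minor is then a
nonzero constant times an element $f\in\Lambda$, and
\begin{equation}\label{eq:D}
f\equiv D(U,V)=\det\begin{pmatrix}
K_{k_1l_1}(U)&K_{k_1l_2}(V)\\
K_{k_2l_1}(V^{\sharp})&-K_{k_2l_2}(U^{\sharp})\end{pmatrix},
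\end{equation}
where $K_{kl}(U)$ is the Hankel matrix with elements $U^{(r+t)}(0)$,
$0\le r<k$, $0\le t<l$. The polynomial $D$ depends only on
$k_1,k_2,l_1,l_2$, and not on which rows and columns were selected.

\subsubsection*{3. The unitarity constraint.}

Equation (\ref{eq:constraint}) says that $R_a+R_b$ equals $2p$ at $s=0$ and
vanishes elsewhere. Taking $j$-th differences at $s=0$ shows that the
functions
\begin{equation}
E_j=\varpi^{1-p-j}\left(\sum_x\frac{\Delta^ja(x)}{a(x)}
+\sum_x\frac{\Delta^jb(x)}{b(x)}-(-1)^j\,2p\right),\qquad1\le j\le p-1,
\end{equation}
vanish on all solutions. By (\ref{eq:rules}) and (\ref{eq:sum}) they belong
to $\Lambda$. With
\begin{equation}
\rho_j(U)=[X^{p-1}]\,\frac{U^{(j)}}{U},
\end{equation}
the reduction of $-E_j$ is $\rho_j(U)+\rho_j(V)-\kappa\,\delta_{j,p-1}$, for
a constant $\kappa\in\F_p$.

Factor $U$, as a polynomial of degree less than $p$ over $\F$, in the form
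$\prod_i(1-\lambda_iX)$. Then $\rho_1(U)=-\sum_i\lambda_i^p=a_1^p$. The
common zero set $Z\subset\F^{2p-2}$ of the reduced $E_j$ is consequently
given by the $p-1$ equations
\begin{equation}\label{eq:Z}
a_1+b_1=0,\qquad
\rho_j(U)+\rho_j(V)=\kappa\,\delta_{j,p-1}\quad(2\le j\le p-1).
\end{equation}

\subsubsection*{4. A curve of Gaussian solutions.}

Let $m_n$ be the Gaussian moments: $m_0=1$, $m_n=1\cdot3\cdots(n-1)$ for even
$n>0$, and $m_n=0$ for odd $n$. They vanish in $\F$ for $n\ge p$. For
$\alpha\in\F$, let $G_\alpha\in\F[X]/(X^p)$ be the truncation of
$\exp(\alpha X^2/2)$, so that
\begin{equation}
G_\alpha^{(n)}(0)=m_n\alpha^{n/2}\qquad(n\ge0).
\end{equation}
It is the only solution of $G'=\alpha XG$ with $G(0)=1$. In particular
$G_\alpha^{\sharp}=G_{-\alpha}$. Moreover $G_\alpha^{(j)}=h_jG_\alpha$, where
$h_j=\alpha^jX^j+\text{lower terms}$, and so
$\rho_j(G_\alpha)=\alpha^{p-1}\delta_{j,p-1}$.

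The function $y(x)=(\zeta^x-1)/\varpi$ has $y_0=0$ and $y_j=\varpi^{j-1}$ for
$j\ge1$. It is admissible, with symbol $X$. Since $\Delta g=\varpi gy$,
induction with (\ref{eq:leibniz}) gives $g_j\in\mathcal{O}$ for all $j$, and
then $\tilde g'=X\tilde g$. The solution $(g,g)$ thus has coordinates in
$\mathcal{O}$ and reduces to $(G_1,G_1)$. It follows that $\kappa=2$, and
that $Z$ contains all the points
\begin{equation}\label{eq:fermat}
(G_\alpha,G_\beta),\qquad\alpha^{p-1}+\beta^{p-1}=2.
\end{equation}
The plane curve in (\ref{eq:fermat}) has a smooth projective closure, and is
therefore irreducible.

To linearize (\ref{eq:Z}) at these points, let $\eps^2=0$ and replace
$G_\alpha$ by $G_\alpha(1+\eps X^r)$, where $1\le r\le p-1$. The coordinate
$a_1$ changes only for $r=1$, while $\rho_j$ changes by $\eps$ times
\begin{equation}\label{eq:lin}
[X^{p-1}]\sum_{i=1}^{j}\binom{j}{i}(X^r)^{(i)}\,h_{j-i}.
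\end{equation}
The sum has degree at most $r+j-2$, and the coefficient of $X^{r+j-2}$ is
$jr\alpha^{j-1}$. Hence (\ref{eq:lin}) vanishes for $r+j\le p$, and in
particular for $r=1$. If $\alpha\neq0$, it is nonzero for $r+j=p+1$, so the
matrix (\ref{eq:lin}) with $2\le j,r\le p-1$ is invertible. The same applies
to $G_\beta$, and $\alpha,\beta$ are not both zero.

The equations (\ref{eq:Z}) therefore have independent differentials along
(\ref{eq:fermat}). At each of these points $Z$ is smooth of dimension $p-1$,
and
\begin{equation}\label{eq:tangent}
\bigl(G_\alpha(1+\eps X),\;G_\beta(1-\eps X)\bigr)
\end{equation}
is a tangent vector. Let $Z_0$ be the unique irreducible component of $Z$
through $(G_1,G_1)$. It has dimension $p-1$, it contains the whole curve
(\ref{eq:fermat}), and it coincides with $Z$ near each point of that curve.

\subsubsection*{5. Consequences of an identically vanishing minor.}

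Suppose that the chosen minor of $H_\phi$ vanishes for all real $\phi$ near
$0$. It then vanishes for complex $\phi$ near $0$ as well. Thus $f$ belongs
to the ideal $\mathfrak{q}\subset\Lambda$ of all elements that vanish on the
graph of $\Psi$ near $(g,g)$.

This ideal is prime, contains the $E_j$, and does not contain $\varpi$. The
coordinates $a_1,\dots,a_{p-1}$ are algebraically independent over
$\mathbb{Q}(\varpi)$ modulo $\mathfrak{q}$. Since $\Lambda[1/\varpi]$ is an
affine domain of dimension $2p-2$ over that field, $\mathfrak{q}$ has height
at most $p-1$.

Let $\mathfrak{m}$ be the kernel of evaluation at $(g,g)$ followed by
reduction modulo $\varpi$. It contains $\mathfrak{q}+\varpi\Lambda$, and so
contains a prime $\mathfrak{r}$ that is minimal over
$\mathfrak{q}+\varpi\Lambda$. By the principal ideal theorem, and because
regular local rings are catenary,\cite{Matsumura} the height of
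$\mathfrak{r}$ is at most $p$. The prime $\mathfrak{r}/\varpi\Lambda$ of
$\F_p[a_j,b_j]$ then has height at most $p-1$, so every component of its zero
set in $\F^{2p-2}$ has dimension at least $p-1$. This zero set lies in $Z$
and passes through $(G_1,G_1)$. It therefore contains $Z_0$. As
$f\in\mathfrak{r}$, the polynomial $D$ vanishes on $Z_0$, and hence on the
tangent vectors (\ref{eq:tangent}).

Two invariance properties simplify this conclusion. First,
\begin{equation}
K_{kl}\bigl(U(1+\eps X)\bigr)=(1+\eps L_k)\,K_{kl}(U)\,(1+\eps L_l)^T,
\qquad
\bigl(U(1+\eps X)\bigr)^{\sharp}=U^{\sharp}(1+\eps X),
\end{equation}
where the only nonzero elements of $L_k$ are $(L_k)_{r,r-1}=r$. So $D$ is
unchanged when $U$ and $V$ are both multiplied by $1+\eps X$, or both by
$1-\eps X$. Since $2\neq0$ in $\F$, the factor in (\ref{eq:tangent}) may be
placed on either argument alone:
\begin{equation}\label{eq:vanish}
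D\bigl(G_\alpha(1+\eps X),G_\beta\bigr)
=D\bigl(G_\alpha,G_\beta(1+\eps X)\bigr)=0 .
\end{equation}
Second, the substitution $X\to\tau X$, $\tau\in\F^{\times}$, multiplies $D$
by a power of $\tau$ and takes $(\alpha,\beta,\eps)$ to
$(\tau^2\alpha,\tau^2\beta,\tau\eps)$. This extends (\ref{eq:vanish}) from
the curve (\ref{eq:fermat}) to the dense set
$\alpha^{p-1}+\beta^{p-1}\neq0$.

\emph{If a minor of $H_\phi$ vanishes identically, then (\ref{eq:vanish})
holds as an identity in $\F[\alpha,\beta,\eps]/(\eps^2)$.}

\section{Gaussian determinants}\label{sec:gauss}

It remains to show that (\ref{eq:vanish}) fails for every choice of
$k_1,k_2,l_1,l_2$.

\subsubsection*{1. A single Hankel block.}

For $d,l\ge0$ with $d+l\le p$, put
\begin{equation}
W_{d,l}(U)=\det\bigl[U^{(d+r+t)}(0)\bigr]_{0\le r,t<l},
\end{equation}
with empty determinants equal to $1$. For a Gaussian these are essentially
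the Hermite determinants of Karlin and Szeg\H{o}.\cite{KS} The values needed
here can be computed directly.

Let $c\ge0$ be even. Then $m_{c+2i+2j}/m_{c+2i}$ is a monic polynomial of
degree $j$ in $c+2i$, and Vandermonde's formula gives
\begin{equation}
T(c,q)=\det\bigl[m_{c+2i+2j}\bigr]_{0\le i,j<q}=\prod_{i<q}2^i\,i!\,m_{c+2i}.
\end{equation}
This integer is prime to $p$ if $q=0$ or $c+2(q-1)\le p$.

The $n$-th derivative at $0$ of $G_1(1+\eps X)=G_1+\eps G_1'$ is
$m_n+\eps m_{n+1}$. For $l\ge1$, therefore,
\begin{equation}
W_{d,l}\bigl(G_1(1+\eps X)\bigr)=w_0+\eps w_1 ,
\end{equation}
where $w_0=\det[m_{d+r+t}]$, and $w_1$ is the same determinant with the last
row index $r=l-1$ replaced by $l$. Raising any other row index produces two
equal rows. Sorting rows and columns by parity, one obtains
\begin{equation}
\begin{array}{ll}
w_0=T(d,\lceil l/2\rceil)\,T(d+2,\lfloor l/2\rfloor)
&\quad d\text{ even},\\[3pt]
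w_0=\pm T(d+1,l/2)^2
&\quad d\text{ odd},\ l\text{ even},\\[3pt]
w_0=0,\quad w_1=\pm T(d+1,\tfrac{l+1}{2})\,T(d+1,\tfrac{l-1}{2})
&\quad d\text{ and }l\text{ odd}.
\end{array}
\end{equation}
Every nonempty factor has $c+2(q-1)\le d+l\le p$. After rescaling $X$, it
follows that for every $\beta\neq0$
\begin{equation}\label{eq:W}
W_{d,l}\bigl(G_\beta(1+\eps X)\bigr)\ \text{ is }\
\begin{cases}
\text{a unit of }\F[\eps]/(\eps^2)&\text{if $dl$ is even},\\
\text{a nonzero multiple of }\eps&\text{if $dl$ is odd}.
\end{cases}
\end{equation}

\subsubsection*{2. Two symmetries.}

Introduce the differences
\begin{equation}
d=k_1-l_2=l_1-k_2,\qquad e=k_1-l_1=l_2-k_2 .
\end{equation}
Interchanging the two block columns in (\ref{eq:D}) turns $D(U,V)$, up to
sign, into $D(V,U)$ with $l_1\leftrightarrow l_2$. This exchanges $d$ and
$e$. Interchanging both the block rows and the block columns turns $D(U,V)$,
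up to sign, into $D(U^{\sharp},V^{\sharp})$ with $k_1\leftrightarrow k_2$ and
$l_1\leftrightarrow l_2$. This takes $(d,e)$ to $(-d,-e)$. Both operations
preserve the pair of identities (\ref{eq:vanish}), so they may be used
freely.

\subsubsection*{3. The case $de=0$.}

By the symmetries, assume that $e=0$ and $k_2\le k_1$. Then $k_1=l_1$ and
$k_2=l_2$. Set $U=V=G_1$, and subtract the first $k_2$ columns of the matrix
in (\ref{eq:D}) from the last $k_2$. The upper right block disappears, and
\begin{equation}
D(G_1,G_1)=(-2)^{k_2}\,W_{0,k_1}(G_1)\,W_{0,k_2}(G_{-1}).
\end{equation}
By (\ref{eq:W}) this is nonzero, so (\ref{eq:vanish}) fails.

\subsubsection*{4. The case $de\neq0$.}

If $d$ is odd and $e$ is even, exchange them. Then arrange that $d>0$. Now
either $d$ is even or $l_2-k_2$ is odd, so at most one of the numbers $dl_2$
and $dk_2$ is odd.

Put $V=G_1(1+\eps X)$, so that $V^{\sharp}=G_{-1}(1+\eps X)$, and regard
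$D(G_\alpha,V)$ as a polynomial in $\alpha$. It is a signed sum of products
of four minors, one from each block of (\ref{eq:D}). If the minor from the
upper left block has size $n$, the one from the lower right block has size
$n-d$. In particular $n\ge d$.

A nonzero minor of $K_{k_1l_1}(G_\alpha)$ is a constant times $\alpha^{\nu}$,
where $2\nu$ is the sum of its row and column indices. For size $n\ge d\ge1$
this gives
\begin{equation}
\nu\ge\frac{n(n-1)}{2}\ge\frac{d(d-1)}{2},
\end{equation}
with equality throughout only for the minor formed from the first $d$ rows
and columns. That choice fixes the other three minors. The coefficient of
$\alpha^{d(d-1)/2}$ in $D(G_\alpha,V)$ is therefore the single term
\begin{equation}\label{eq:lowest}
\pm\,W_{0,d}(G_1)\,W_{d,l_2}(V)\,W_{d,k_2}(V^{\sharp}).
\end{equation}
Since $d+l_2=k_1\le p$ and $d+k_2=l_1\le p$, (\ref{eq:W}) applies to all
three factors. At most one of them is a nonzero multiple of $\eps$, and the
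others are units. So (\ref{eq:lowest}) is nonzero, and (\ref{eq:vanish})
fails in this case too.

\bigskip

Combined with Sec.~\ref{sec:reduction}, this shows that each minor of
$H_\phi$ is a real-analytic function of $\phi$ that is not identically zero.
Its zero set is closed and has measure zero, and there are finitely many
minors. \emph{Outside a closed set of measure zero in the parameter ball, no
minor of $H_\phi$ vanishes.}

\section{Summary and outlook}

The following has been proved. \emph{For every odd prime $p$, the matrices
\begin{equation}
H_\phi=\begin{pmatrix}C(a)&C(b)\\ C(b)^{\dagger}&-C(a)^{\dagger}\end{pmatrix},
\qquad a(x)=\zeta^{x(x-1)/2}e^{i\phi(x)},\quad b=\Psi(a),
\end{equation}
with $\phi$ in a small ball of $\mathbb{R}^{p-1}$, are complex Hadamard
matrices of order $N=2p$. For an open set of $\phi$ of full measure, all of
their minors are nonzero, and these matrices represent uncountably many
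equivalence classes.}

For any such $\phi$, the standard basis and the columns of $H_\phi/\sqrt{N}$
are mutually unbiased and completely incompatible. Any $N$ of these $2N$
vectors are linearly independent, and every $v\neq0$ satisfies
\begin{equation}
|\operatorname{supp}v|+|\operatorname{supp}H_\phi v|\ge N+1 .
\end{equation}
This is the optimal support uncertainty relation, which the Fourier matrix
obeys only in prime order.\cite{Tao,DB1}

Together with the negative answer for $N=4$, the result decides De
Bi\`evre's question for every order that is twice a prime. It does not decide
the other composite orders, of which $8$, $9$ and $12$ are the smallest, and
it does not single out an explicit value of $\phi$. The array (\ref{eq:H}) is
available in every even order, but the primality of the block size was used
both to solve (\ref{eq:constraint}) and to reduce the minors to
(\ref{eq:D}). For odd composite orders a different construction would be
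required.

\end{document}
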